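\documentclass[12pt,reqno]{amsart}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cx}{\preccurlyeq}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pr}{pr}
\allowdisplaybreaks

\begin{document}

\title[Intervals, prisms, and bounded distance to lattices]{Classifying the intervals and prisms whose cut-and-project sets are bounded distance to lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a codimension one cut-and-project set with an interval window to be bounded distance to a lattice. It applies in every dimension, to every irrational slope and every length. The condition is a recursion of convex sets driven by best simultaneous approximations, and it depends on their directions as well as their sizes. In arbitrary codimension it decides the question for all parallelotope windows with all but one of their spanning vectors in the projected lattice.
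\end{abstract}

\maketitle

\section{Introduction}

Two discrete subsets of $\R^d$ are \emph{bounded distance} (BD) to each other if some bijection between them has bounded displacement. We study two questions about this relation.
\begin{enumerate}[(i)]
\item For a cut-and-project setup of codimension one, exactly which intervals produce sets that are BD to a lattice?
\item For an arbitrary setup, how far can the known families of parallelotope windows with this property be enlarged?
\end{enumerate}

When the physical space has dimension $d=1$, question (i) was answered by Hecke \cite{Hec}, Ostrowski \cite{Ost} and Kesten \cite{Kes}: for the slope $\alpha$, the length must lie in $\Z+\alpha\Z$. For general $d$, Haynes \cite{Hay1} gave infinitely many suitable intervals for each irrational slope, and Haynes and Koivusalo \cite{HK} gave infinitely many suitable parallelotopes in every dimension and codimension. In fact every parallelotope spanned by vectors of the projected lattice works, by results of Duneau and Oguey \cite{DO}, Grepstad and Lev \cite{GL}, and Haynes, Kelly and Koivusalo \cite{HKK}. These constructions reach only countably many volumes.

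For $d\ge2$ they cannot be the whole story. Haynes, Kelly and Weiss \cite{HKW} proved that for almost every physical space all aligned boxes work, while almost every parallelotope fails for a residual set of physical spaces. More recently, Etkind, Grepstad, Kolountzakis and Lev \cite{EGKL} showed that BD equivalence forces a measurable equidecomposition of the windows. For the weaker relation of bi-Lipschitz equivalence, Haynes \cite{Hay2} showed that every interval works when $d=2$. As far as we know, no exact arithmetic answer to (i) has been available for any $d\ge2$. The purpose of this paper is to give one.

Let $V\subseteq\R^k$ be a $d$-dimensional subspace, $1\le d<k$, and let $m\mapsto m^*$ be the quotient map onto $\R^k/V$. We assume that $V$ is totally irrational, which means that $\Gamma=(\Z^k)^*$ is dense. For a bounded window $W\subseteq\R^k/V$ and a linear projection $\pr:\R^k\to V$, put
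\[Y_W=\{\pr(m):m\in\Z^k,\ m^*\in W\},\]
with points counted with multiplicity. Changing $\pr$ moves points by a bounded amount. The sets $Y_{\mathcal S,x}$ of \cite{HK} are of this form, and varying $x$ there translates $W$.

If $k=d+1$ and $W$ is a half-open interval, then in suitable coordinates $Y_W$ is the set $Y(\alpha,t,x)\subseteq\Z^d$ in which $n$ has multiplicity
\[\#\{n_0\in\Z:\ x+n\cdot\alpha+n_0\in[0,t)\},\]
where $\alpha\in\R^d\setminus\Q^d$, $t>0$ and $x\in\R$. Write $\|\cdot\|$ for Euclidean distance to the nearest integer point. The \emph{best approximations} to $\alpha$ are defined by $q_1=1$ and $q_{j+1}=\min\{q\ge1:\|q\alpha\|<\|q_j\alpha\|\}$. Let $p_j\in\Z^d$ be a point nearest to $q_j\alpha$, and set
\[\eta_j=q_j\alpha-p_j,\qquad \delta_j=|\eta_j|,\qquad \theta_j=\frac{\eta_j}{\delta_j},\qquad b_j=\frac{\|q_jt\|}{q_j\delta_j}.\]
Starting from a closed ball $K_0\subseteq\R^d$ centered at the origin, define
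\begin{equation}\label{rec}
K_j=\left\{\frac{y+z}{2}\ :\ y,z\in K_{j-1},\ \ \theta_j\cdot(y-z)=2b_j\right\}.
\end{equation}

\begin{theorem}\label{main}
For every $d\ge1$, $\alpha\in\R^d\setminus\Q^d$ and $t>0$, the following are equivalent.
\begin{enumerate}[(a)]
\item $Y(\alpha,t,x)$ is BD to a lattice for some $x$.
\item $Y(\alpha,t,x)$ is BD to a lattice for every $x$.
\item For some ball $K_0$, none of the sets $K_j$ in \eqref{rec} is empty.
\end{enumerate}
\end{theorem}

We call $(\alpha,t)$ \emph{good} if these conditions hold. The meaning of \eqref{rec} is as follows. The $j$th best approximation creates a density wave in the direction $\theta_j$, and flattening this wave requires an oscillating transport of size $b_j$ along $\theta_j$. Transport perpendicular to $\theta_j$ may be added freely. The set $K_j$ models the average transports which remain available after $j$ waves have been flattened.

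When $d=1$ the $K_j$ are intervals and (c) says that $\sum b_j<\infty$, which is a form of Kesten's condition. One might expect a series test in every dimension. The next result shows that there is none in terms of the $b_j$, and it finds the best exponents in the plane.

\begin{theorem}\label{series}
\begin{enumerate}[(a)]
\item If $\sum b_j<\infty$ then $(\alpha,t)$ is good. If $(\alpha,t)$ is good then $\sum b_j^2<\infty$, and when $d=2$ also $\sum b_j^{3/2}<\infty$.
\item Let $d=2$ and $2/3<\gamma\le1$. There are two pairs $(\alpha,t)$, one good and one not, for each of which $b_{j(i)}=i^{-\gamma}+O(2^{-i})$ along a subsequence $j(i)$, while the remaining $b_j$ are summable.
\item For fixed $\alpha$, either every $t$ is good or almost no $t$ is good. The first case occurs exactly when condition (c) of Theorem \ref{main} holds with $1/(q_j\delta_j)$ in place of $b_j$.
\end{enumerate}
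\end{theorem}

Part (c) replaces the almost everywhere statement of \cite{HKW}, in codimension one, by an exact condition on the slope.

We turn to (ii). By a \emph{prism} we mean any translate of a parallelotope $\{\sum t_iv_i:0\le t_i<1\}$, where $v_1,\dots,v_{k-d}$ is a basis of $\R^k/V$ whose first $k-d-1$ members lie in $\Gamma$. The last vector is arbitrary. Choose $m_i\in\Z^k$ with $m_i^*=v_i$ for $i<k-d$, and let $\mathcal N$ be their real span. The group $\Z^k/(\Z^k\cap\mathcal N)\cong\Z^{d+1}$ maps into the line $\R^k/(V+\mathcal N)$. Choose a basis of the group and a coordinate on the line so that this map is $(n,n_0)\mapsto n\cdot\alpha+n_0$ and $v_{k-d}$ has coordinate $t>0$. We call $(\alpha,t)$ a \emph{pair of the prism}.

\begin{theorem}\label{prism}
Let $d$, $k$ and the totally irrational subspace $V$ be arbitrary.
\begin{enumerate}[(a)]
\item If $W$ is a prism with pair $(\alpha,t)$, then $Y_W$ is BD to a lattice if and only if $(\alpha,t)$ is good.
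\item Suppose that $\Gamma$ has rank at least $k-d+2$, as happens whenever $d\ge2$ and $V\cap\Z^k=\{0\}$. Then there are parallelotopes of uncountably many volumes, every translate of which gives a set that is BD to a lattice.
\end{enumerate}
\end{theorem}

The windows of \cite{HK} are prisms with $t=n\cdot\alpha+n_0$. For these $b_j\le|n|/q_j$, so they are the simplest case of the criterion. Part (b) has no analogue for $d=1$, where only countably many volumes occur \cite[Proposition 2.4]{GL}. We do not obtain a classification of general polytopes, or of unions of several intervals.

Our starting point is Laczkovich's criterion \cite{Lac}, in the language of vector fields used by Sodin and Tsirelson \cite{ST}. Modelling a differential constraint by martingales with restricted increments is a known idea; see for instance \cite{ASW}. We also use band-limited majorants as in \cite{HKW}, Riesz products, and a variant of the Ostrowski expansion. Section \ref{sec.tools} collects the general tools. In Section \ref{sec.blocks} we group the best approximations into blocks, each of which acts as a one-dimensional wave. The last three sections prove the three theorems.

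\section{Vector fields and convex sets}\label{sec.tools}

Until the end of Section \ref{sec.main} we fix $\alpha$, $t$ and $x$. Constants $c,C>0$ and implied constants may depend on $\alpha$ and $t$, but not on $x$ or on any index. We write $e(u)=e^{2\pi iu}$, and $B$ for the closed unit ball.

Fix even Schwartz probability densities $\vp$ on $\R^d$ and $w$ on $\R$, whose Fourier transforms have compact support in the open unit ball, with $w>0$ on $[-1,1]$. Put $\vp_R=R^{-d}\vp(\cdot/R)$ and $w_R=R^{-1}w(\cdot/R)$. For a bounded $1$-periodic function $f$, let $\mu_x[f]$ be the measure with mass $f(x+n\cdot\alpha)$ at each $n\in\Z^d$. For $\xi=(q,p)\in\Z\times\Z^d$ write $\eta(\xi)=q\alpha-p$. If $f$ is a trigonometric polynomial, Poisson summation gives
\begin{equation}\label{poisson}
\mu_x[f]*\vp_R(y)=\sum_{\xi}\widehat f(q)\,\widehat\vp(R\eta(\xi))\,e(qx+\eta(\xi)\cdot y).
\end{equation}
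Let $\psi(u)=\{u\}-1/2$, $g=\psi(\cdot-t)-\psi$ and $G=\mu_x[g]$. The counting measure of $Y(\alpha,t,x)$ is $G+t\mu_x[1]$, and $|\widehat g(q)|\asymp\|qt\|/|q|$.

Write $f^Q=f*w_{1/Q}$. This is an average of translates of $f$, and a trigonometric polynomial of degree less than $Q$. Since $w$ is even and decays rapidly,
\[|\psi-\psi^Q|(u)\ll\sum_{m\in\Z}(1+Q|u-m|)^{-2}.\]
With $F(u)=(\sin\pi u/\pi u)^2$ we have $(1+|u|)^{-2}\ll F(u)+F(u+\frac12)$. Hence
\begin{equation}\label{major}
|\psi-\psi^Q|\le P_Q
\end{equation}
for a trigonometric polynomial $P_Q\ge0$ of degree less than $Q$ and mean $O(1/Q)$. Suppose that $\sigma$ is the convolution of some $\vp_R$ with a probability measure, and that $\widehat\sigma(\eta(\xi))=0$ for all $\xi\ne0$ with $|q|<Q$. Then \eqref{poisson} and \eqref{major} give
\begin{equation}\label{sand}
|\mu_{x'}[\psi]*\sigma|\ll1/Q\quad\text{for all }x',\qquad\text{and so}\qquad|G*\sigma|\ll1/Q.
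\end{equation}
In particular $G*\vp_R\to0$ uniformly as $R\to\infty$.

For a bounded function $F$ on $\R^d$ put
\[\|F\|_*=\inf\{\|f\|_\infty:\dv f=F\}=\sup\Big\{\int Fu:u\in C_c^\infty,\ \int|\nabla u|\le1\Big\},\]
where the equality follows from the Hahn--Banach theorem. For a probability measure $\sigma$ let $m(\sigma)=\int|z|\,d\sigma$. Integrating along segments gives $\|F-F*\sigma\|_*\le m(\sigma)\|F\|_\infty$. Comparing both terms with $G*\sigma*\sigma'$, we obtain
\begin{equation}\label{two}
\|G*\sigma-G*\sigma'\|_*\le m(\sigma')\|G*\sigma\|_\infty+m(\sigma)\|G*\sigma'\|_\infty.
\end{equation}

\begin{lemma}\label{lacz}
The set $Y(\alpha,t,x)$ is BD to a lattice if and only if $\|G*\vp\|_*<\infty$. The same holds for any fixed number of superimposed copies of this set.
\end{lemma}
\begin{proof}
Given a BD bijection, join each point to its image by a segment. The difference of the two counting measures is then the divergence of a vector measure with uniformly bounded mass in unit balls. The same is true of the counting measure of a lattice minus its density. As $\mu_x[1]*\vp=1$, it follows that $G*\vp$ plus a constant is the divergence of a bounded field. Convolving with $\vp_R$ and letting $R\to\infty$ shows that the constant is zero.

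Conversely, let $U$ be a finite union of unit cubes centered at integer points. If $\|G*\vp\|_*<\infty$ then $|\int_UG*\vp|\ll\operatorname{per}(U)$. Since $\sum_n|1_U*\vp(n)-1_U(n)|\ll\operatorname{per}(U)$, we get $|\#(Y\cap U)-t|U||\ll\operatorname{per}(U)$. By Laczkovich's theorem \cite[Theorem 1.1]{Lac}, which is elementary for $d=1$, this bound for all $U$ implies that $Y$ is BD to $t^{-1/d}\Z^d$. Multiple points can first be separated by small displacements, so the argument also applies to superimposed copies.
\end{proof}

Throughout, $\eps_j$ are independent fair signs. For bounded random variables write $U\cx S$ if $\E\Phi(U)\le\E\Phi(S)$ for all convex $\Phi$. By Strassen's theorem \cite{Str}, this holds exactly when $U$ and $S$ can be coupled so that $\E[S\,|\,U]=U$. Two further facts follow directly from convexity.
\begin{enumerate}[(C1)]
\item If $U_i\cx c_iS$ with $c_i>0$, then $\sum U_i\cx(\sum c_i)S$.
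\item A sum of martingale differences bounded by constants $\beta_j$ is $\cx\sum\beta_j\eps_j$.
\end{enumerate}

Let $S$ have mean zero and finitely many values, let $\theta$ be a unit vector, and let $K$ be compact and convex. Define $T(S,\theta)K$ to be the set of means $\E Z$ of random vectors $Z\in K$ for which $\theta\cdot(Z-\E Z)$ has the law of $S$. By conditioning we may take $Z$ to be a function of $S$, so this is a compact convex subset of $K$. The recursion \eqref{rec} reads $K_j=T(b_j\eps_j,\theta_j)K_{j-1}$. We need four properties, in which $\theta$ is suppressed.
\begin{enumerate}[(T1)]
\item If $z\in T(S)K$ and $U\cx S$, there is a function $Z\in K$ of $U$ with $\E Z=z$ and $\theta\cdot(Z-z)=U$.
\item $T(S+S')K=T(S')T(S)K$ if $S$ and $S'$ are independent.
\item $T(S)K+T(S')K'\subseteq T(S+S')(K+K')$ for any joint law of $S,S'$.
\item If $Z\in K$ and $\theta\cdot(Z-\E Z)=S+E$ with $|E|\le\Delta$, then $\E Z\in T(S)(K+\Delta B)$.
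\end{enumerate}
For (T1), condition on $U$ in Strassen's coupling. For (T2), condition on $S'$. For (T3), add the two random vectors. For (T4), use $Z-E\theta$.

The \emph{radius} of a finite sequence $(S_j,\theta_j)$ is the infimum of those $r$ for which the sets $K_0=rB$ and $K_j=T(S_j,\theta_j)K_{j-1}$ are all non-empty. Condition (c) of Theorem \ref{main} says that the radius $\rad_n$ of $(b_j\eps_j,\theta_j)_{j\le n}$ is bounded in $n$. By (T1) and (T3), $\rad_n$ is a monotone sublinear function of $(b_1,\dots,b_n)$.

\begin{lemma}\label{stable}
If non-empty compact convex sets satisfy $K_0\subseteq rB$ and $K_j\subseteq T(S_j,\theta_j)(K_{j-1}+\Delta_jB)$, then the radius is at most $r+\sum\Delta_j$. Consequently condition (c) is unaffected by summable changes in the $b_j$ and in the $\pm\theta_j$.
\end{lemma}
\begin{proof}
By (T3) with $S'=0$, the sets $K_j'=K_j+(\sum_{i>j}\Delta_i)B$ satisfy $K_j'\subseteq T(S_j,\theta_j)K_{j-1}'$. For the second assertion, apply (T4) with $\Delta_j=|b_j-b_j'|+r|\theta_j-\theta_j'|$, and note that the sign of $\theta_j$ plays no role in \eqref{rec}.
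\end{proof}

The last lemma of this section compares functions living on separated scales with independent signs. Its proof uses an inequality of Lasota--Yorke type.

\begin{lemma}\label{coins}
Let $R_a<\dots<R_\ell$ satisfy $R_{j+M}\ge2R_j$. Let $Z_a,\dots,Z_\ell$ be smooth functions on $\R$ such that $|Z_j|\le\beta_j$, such that $\int_J|Z_j'|\le\beta_j$ for all intervals $J$ of length $R_j$, and such that
\[|Z_j*w_{R_m}|\le\beta_j2^{-(m-j)/M}\qquad(j\le m\le\ell).\]
If $s$ has density $w_{R_\ell}$, then $\sum(Z_j(s)-\E Z_j(s))\cx C\sum\beta_j\eps_j$, where $C=C(M)$.
\end{lemma}
\begin{proof}
By (C1) we may restrict $j$ to one residue class modulo $3M$, so that successive scales have ratio at least $8$. Given $s$, let $\zeta_j$ be independent signs with means $Z_j(s)/(2\beta_j)$. (If $\beta_j=0$, let $\zeta_j$ be fair.) Then $\sum Z_j(s)$ is the conditional expectation of $\sum2\beta_j\zeta_j$ given $s$, so it suffices to treat the latter sum.

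Let $\mathcal F_m$ be generated by the $\zeta_j$ with $j\ge m$. Revealing $\zeta_j$ multiplies the conditional density $\rho$ of $s$ by $1\pm Z_j/(2\beta_j)$, up to normalization. This factor lies in $[1/2,3/2]$, and
\[\int\rho|Z_j'|\le\beta_j\big(\|\rho\|_1/R_j+\|\rho'\|_1\big).\]
So the ratio $v=\|\rho'\|_1/\|\rho\|_1$ is replaced by at most $4v+1/R_j$. Initially $v\ll1/R_\ell$. Therefore the density of $s$ given $\mathcal F_m$ satisfies $\|\rho'\|_1\ll1/R_m$. For $j<m$ take $i=\lfloor(j+m)/2\rfloor$. Then
\[|\E[2\beta_j\zeta_j\,|\,\mathcal F_m]|=\Big|\int\rho Z_j\Big|\le\|Z_j*w_{R_i}\|_\infty+\beta_j\|\rho-\rho*w_{R_i}\|_1\ll\beta_j2^{-c(m-j)}.\]
Also $|\E Z_j(s)|\le\beta_j2^{-(\ell-j)/M}$. Hence, as $m$ decreases, the martingale difference of $\sum2\beta_j\zeta_j$ at time $m$ is $O(\sum_{j\le m}\beta_j2^{-c(m-j)})$. Apply (C2), and then apply (C1) to the terms with each fixed value of $m-j$.
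\end{proof}

\section{Best approximations and blocks}\label{sec.blocks}

Write $\xi_j=(q_j,p_j)$ and $R_j=4/\delta_j$. We consider only indices $j>j_0$, where $j_0\ge2$ and $\delta_{j_0-1}<1$. By definition,
\begin{equation}\label{best}
|\eta(\xi)|\ge\delta_{j-1}\qquad\text{whenever }\xi\ne0\text{ and }|q|<q_j.
\end{equation}
Let $L_j=\Z\xi_{j-1}+\Z\xi_j$, and let
\[h_j=q_j\eta_{j-1}-q_{j-1}\eta_j=q_{j-1}p_j-q_jp_{j-1}\in\Z^d.\]
The first two parts of the next lemma are standard; compare \cite{Lag}.

\begin{lemma}\label{lattice}
\begin{enumerate}[(a)]
\item With $M=5^d$ we have $q_{j+M}\ge2q_j$ and $R_{j+M}\ge2R_j$.
\item $L_j$ has rank two and contains all integer points of its real span, and $|h_j|\asymp q_j\delta_{j-1}$.
\item Let $\perp$ denote the component orthogonal to $h_j$, and let $\kappa=\eta_j^\perp/q_j$. Then $\eta(\xi)^\perp=q\kappa$ for $\xi\in L_j$, while $|\eta(\xi)^\perp-q\kappa|\ge1/|h_j|$ for $\xi\notin L_j$.
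\item If $L_{j-1}\ne L_j$ then $|h_j|\ge1/(2\delta_{j-2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
If either inequality in (a) failed, then by \eqref{best} the points $\eta_j,\dots,\eta_{j+M}$ of $\delta_jB$ would be $\delta_j/2$-separated. A volume comparison rules this out.

The vectors $\xi_{j-1},\xi_j$ are not proportional, because $q$ increases while $|\eta|$ decreases. A non-zero integer point $u\xi_{j-1}+v\xi_j$ with $|u|,|v|\le1/2$ would contradict \eqref{best}. Clearly $|h_j|\le2q_j\delta_{j-1}$. With $q'=q_j-q_{j-1}$ we have $|h_j|\ge q'\delta_{j-1}$. From $h_j=q_{j-1}(\eta_{j-1}-\eta_j)+q'\eta_{j-1}$ and \eqref{best} we also have $|h_j|\ge(q_j-2q')\delta_{j-1}$. Thus $3|h_j|\ge q_j\delta_{j-1}$, proving (b).

For (c), note that $\eta(\xi)^\perp-q\kappa=(qp_j/q_j-p)^\perp$. The exterior product $(qp_j/q_j-p)\wedge h_j$ has integer coordinates, and it vanishes exactly when $\xi\in L_j$. In the situation of (d) we have $\xi_{j-2}\notin L_j$, so (c) gives $1/|h_j|\le\delta_{j-2}+q_{j-2}|\kappa|\le2\delta_{j-2}$.
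\end{proof}

A \emph{run} is a maximal interval of indices on which $L_j$ is constant. The vector $h_j$ is constant up to sign on a run, and $H=|h_j|$ is called its \emph{height}. Let $j^*$ be the last index of the run, with $R_{j^*}=\infty$ if the run is infinite. The \emph{body} of the run is the interval of its indices $j$ for which
\[R_{j-1}\ge2H\qquad\text{and}\qquad R_j\le R_{j^*}/(2H).\]
Fix a large $n$. We partition $\{j_0+1,\dots,n\}$ into \emph{blocks}. The non-empty intersections of this set with bodies are the \emph{long blocks}, and each remaining index is a \emph{short block}. The height of a block is that of its run. By Lemma \ref{lattice}(a) a run contains $O(\log2H)$ blocks, and by (a) and (d) it is preceded by $O(\log2H)$ indices. So the height of the $\nu$th block satisfies
\begin{equation}\label{heights}
H_\nu\gg e^{c\nu},
\end{equation}
uniformly in $n$.

For the rest of this section fix a block $I=\{a,\dots,\ell\}$ of height $H$. Put
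\[R^-=R_{a-1},\qquad R^+=R_\ell,\qquad S=\sum_{j\in I}b_j\eps_j.\]
We attach to $I$ a lattice $L$, a direction $\theta$, a vector $\kappa$ and a degree $Q$.
\begin{itemize}
\item For a short block $\{j\}$, take $L=\Z\xi_j$, $\theta=\theta_j$, $\kappa=0$ and $Q=q_j\delta_{j-1}/(4\delta_j)$.
\item For a long block, take $L=L_a$, $\theta=h_a/H$, $\kappa$ as in Lemma \ref{lattice}(c), and $Q=q_{\ell+1}/2$.
\end{itemize}
From now on $\perp$ refers to $\theta$, and $\lambda(\xi)=\theta\cdot\eta(\xi)$. In both cases $q_a\asymp HR^-$ and $Q\asymp HR^+$, and the following hold.
\begin{enumerate}[(B1)]
\item If $|q|<2Q$ and $|\eta(\xi)|<1/R^-$, then $\xi\in L$.
\item If $0\ne\xi\in L$ and $|q|<2Q$, then $|\lambda(\xi)|\ge2/R^+$.
\item For $\xi\in L$ we have $\eta(\xi)^\perp=q\kappa$, and $|\kappa|\ll H^{-1}(R^+)^{-2}$.
\end{enumerate}
For a short block only (B1) needs proof. We may assume $q\ge0$. The vector $\xi-\lfloor q/q_j\rfloor\xi_j$ has first coordinate in $[0,q_j)$ and has $|\eta|<\delta_{j-1}$, so it vanishes by \eqref{best}.

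For a long block, $\ell+1$ belongs to the run. Since $|\kappa|\le\delta_i/q_i$ for every $i$ in the run, we have
\begin{equation}\label{kappa}
q_{\ell+1}|\kappa|\le\delta_\ell/(2H).
\end{equation}
This gives (B3). Together with Lemma \ref{lattice}(c) and $R^-\ge2H$, it gives (B1). Together with \eqref{best} it gives
\begin{equation}\label{lam}
|\lambda(\xi)|\ge\delta_m/2\qquad(m\in I,\ \ 0\ne\xi\in L,\ \ |q|<q_{m+1}),
\end{equation}
and hence (B2). It also shows, for a suitable choice of signs, that
\begin{equation}\label{dirs}
\sum_{j\in I}|\theta_j\mp\theta|\ll\sum_{j\in I}q_j|\kappa|/\delta_j\ll1/H.
\end{equation}

Write $\vp^-=\vp_{R^-}$ and $w^+=w_{R^+}$, and let $N(s)=1_{s>0}-\int_{-\infty}^sw^+$. We regard $w^+$ and $N$ also as measures on the line $\R\theta$, so that $\partial_\theta(F*N)=F-F*w^+$. The \emph{flux} of the block and its truncation are
\[X=G*\vp^-*N,\qquad X^0=\mu_x[g^Q]*\vp^-*N.\]
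By \eqref{poisson}, (B1) and (B2), for each $y$ we have
\begin{equation}\label{coef}
\begin{gathered}
X^0(y+s\theta)=\sum_{\xi\in L,\ 0<|q|<Q}c_\xi\,e(\lambda(\xi)s),\\
|c_\xi|\asymp|\widehat w(q/Q)\widehat\vp(R^-\eta(\xi))|\,\frac{\|qt\|}{|q\lambda(\xi)|}.
\end{gathered}
\end{equation}

\begin{lemma}\label{flux}
We have $|G*\vp^-*w^+|\ll1/(HR^+)$ and $|X-X^0|\ll1/H$. Moreover, for all $y$ and $z$,
\[|X(y+z)-X(y)|\ll\frac1H\Big(1+\frac{|\theta\cdot z|}{R^-}+\frac{|z^\perp|}{R^+}\Big).\]
\end{lemma}
\begin{proof}
The first bound follows from \eqref{sand}, (B1) and (B2). Let $P\ge0$ be a trigonometric polynomial of degree less than $Q$ and mean $\overline P$. Then $\mu_x[P]*\vp^-*w^+=\overline P$. So the integral of $\mu_x[P]*\vp^-$ over any segment of length $R^+$ parallel to $\theta$ is $O(\overline PR^+)$. Since $|N(s)|\ll(1+|s|/R^+)^{-2}$, it follows that
\begin{equation}\label{pos}
\mu_x[P]*\vp^-*|N|\ll\overline PR^+.
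\end{equation}
With \eqref{major} this gives $|X-X^0|\ll R^+/Q\ll1/H$.

By \eqref{sand} and \eqref{best}, $|\partial_\theta X|\le2\|G*\vp^-\|_\infty\ll1/q_a\ll1/(HR^-)$. By (B3), the gradient of $X^0$ along $\theta^\perp$ equals $\kappa\,\mu_x[(g^Q)']*\vp^-*N$. Now $(g^Q)'$ is the difference of two translates of the periodization of $w_{1/Q}$. So by \eqref{pos} this gradient is $O(|\kappa|R^+)=O(1/(HR^+))$. The last assertion follows.
\end{proof}

The next two propositions compare the flux with $S$, from above and from below.

\begin{prop}\label{upper}
Fix $y$, and let $s$ have density $w^+$. Then $X(y+s\theta)=U(s)+O(1/H)$, where $U(s)\cx CS$.
\end{prop}
\begin{proof}
We may replace $X$ by $X^0$. Suppose first that $I=\{j\}$ is short. Then $X^0(y+s\theta)$ has period $1/\delta_j$ and mean zero, also with respect to $w^+$. By \eqref{poisson} and (B1), its derivative is an average of translates of
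\[q_j^{-1}\big(\psi(\delta_js-q_jt)-\psi(\delta_js)\big),\]
whose mean absolute value is at most $2\|q_jt\|/q_j$. Hence $|X^0|\le2b_j$, and (C2) applies.

Now let $I$ be long, and put $\Psi(x',s)=\mu_{x'}[\psi^Q]*\vp^-(y+s\theta)$. Then
\[X^0(y+s\theta)=\big(\Psi(x-t,\cdot)-\Psi(x,\cdot)\big)*N(s).\]
Recall that $\psi^Q$ is an average of translates of $\psi$. So \eqref{sand}, \eqref{best}, (B1) and \eqref{lam} give
\begin{equation}\label{F1}
|\Psi|\ll1/q_a,\qquad|\Psi(x',\cdot)*w_{R_m}|\ll1/q_{m+1}\quad(m\in I).
\end{equation}
The function $\pm(\psi(\cdot+r)-\psi)$ equals $|r|$ minus the periodized indicator of an interval of length $|r|$. So $|\psi(\cdot+r)-\psi|$ is at most $2|r|$ plus a difference of two translates of $\psi$. By positivity and \eqref{F1}, for any interval $J$ of length $R_m$ with $m\in I$,
\begin{equation}\label{F2}
\int_J|\Psi(x'+r,s)-\Psi(x',s)|\,ds\ll R_m\big(|r|+1/q_{m+1}\big).
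\end{equation}

Pair $\xi\in L$ with $(r,u)\in\R^2$ by the formula $qr+\lambda(\xi)u$. Let $\mathcal L$ be the lattice of points having integer pairing with all of $L$. By (B1), $\Psi$ is $\mathcal L$-periodic. For $a\le j\le\ell+1$ the vectors $\xi_{j-1},\xi_j$ form a basis of $L$, and $|q_j\lambda(\xi_{j-1})-q_{j-1}\lambda(\xi_j)|=H$.

Let $A_i$ be an integer nearest to $-q_it$. Let $\gamma_j=(r_j,u_j)\in\mathcal L$ have pairings $A_{j-1},A_j$ with $\xi_{j-1},\xi_j$. The pairings of $\gamma_j-(-t,0)$ with these two vectors are at most $1/2$ in size, so Cramer's rule gives
\[|u_a|\ll R^-,\qquad|r_{\ell+1}+t|\ll1/(HR^+).\]
By \eqref{F2}, replacing $\Psi(x-t,\cdot)$ by $\Psi(x+r_{\ell+1},\cdot)$ changes $X^0$ by $O(1/H)$. The same is true of replacing $\Psi(x,s)$ by $\Psi(x+r_a,s)=\Psi(x,s-u_a)$, because $\Psi(x,\cdot)*N$ has derivative $O(1/q_a)$. Therefore
\begin{equation}\label{tele}
X^0(y+s\theta)=\sum_{j\in I}\big(\Psi(x+r_{j+1},\cdot)-\Psi(x+r_j,\cdot)\big)*N(s)+O(1/H).
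\end{equation}

Fix $j\in I$, and let $(r,u)\in\mathcal L$ have pairings $1,0$ with $\xi_{j-1},\xi_j$. Then $|r|\le\delta_j/H$ and $|u|=q_j/H$. We have $\gamma_{j+1}-\gamma_j=d_j(r,u)$ for an integer $d_j$. Also $\xi_{j+1}=a'\xi_j\pm\xi_{j-1}$ with $|a'|\le2q_{j+1}/q_j$. Thus $|d_j|=|A_{j+1}-a'A_j\mp A_{j-1}|$, and so
\begin{equation}\label{digit}
|d_j|\le\|q_{j-1}t\|+\frac{2q_{j+1}}{q_j}\|q_jt\|+\|q_{j+1}t\|.
\end{equation}
The $j$th difference in \eqref{tele} is a sum of $|d_j|$ terms of the form
\[\pm\big(\Psi(x',s)-\Psi(x'+r,s)\big)=Z'(s),\qquad\text{where }Z(s)=\pm\int_{s-u}^s\Psi(x',v)\,dv.\]
By \eqref{F2}, $Z$ has variation $O(1/H)$ on intervals of length $R_j$. By \eqref{F1}, $|Z*w_{R_m}|\ll q_j/(Hq_{m+1})$ for $j\le m\le\ell$. These two bounds imply $|Z|\ll1/H$.

We have $Z'*N=Z-Z*w^+$. Since $|d_j|\ll q_{j+1}/q_j$, the terms $|Z*w^+|$ add up to
\[O\Big(\sum_{j\in I}\frac{q_{j+1}}{Hq_{\ell+1}}\Big)=O(1/H),\]
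and the same bound holds for the means $|\E Z(s)|$. For $j=a$ and for $j=\ell$ discard one of the functions $Z$, if there is one. This costs $O(1/H)$, and it accounts for the terms of \eqref{digit} with indices outside $I$. Let $Z_j$ be the sum of the remaining functions with index $j$. By \eqref{digit} and Lemma \ref{lattice}(b), these satisfy the hypotheses of Lemma \ref{coins} with
\[\beta_j\ll\sum_{i\in I,\ |i-j|\le1}b_i.\]
That lemma, with (C1) and (C2), completes the proof.
\end{proof}

\begin{prop}\label{lower}
Let $K$ be compact and convex, and let $Z:\R\to K$ be continuous. Suppose that for some $y$
\[|\theta\cdot Z(s)-X(y+s\theta)-D(s)|\le\Delta\qquad\text{for all }s,\]
where $D$ is a bounded function with spectrum in $[-1/R^+,1/R^+]$. Then
\[\int Zw^+\in T(cS,\theta)\big(K+C(\Delta+1/H)B\big).\]
\end{prop}
\begin{proof}
Again we may replace $X$ by $X^0$. Let $\Lambda$ be a large constant. Discard those $j\in I$ for which $\delta_j>\delta_{a-1}/\Lambda$ or $q_j>Q/\Lambda$. There are $O_\Lambda(1)$ of them, and each has $b_j\le1/(q_j\delta_j)\ll_\Lambda1/H$. By (T3) they can be restored at the end. For the other indices \eqref{coef} gives $|c_{\xi_j}|\gg b_j$.

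Split these indices into $O_\Lambda(1)$ classes, in each of which $q_j$ and $R_j$ increase by a factor of at least $\Lambda$ at each step. By (T3) and averaging, it suffices to prove the assertion with $S$ replaced by $S_J=\sum_{j\in J}b_j\eps_j$, for a single class $J$. Number the elements of $J$ consecutively.

For non-empty $A\subseteq J$, a sum $\xi=\sum_{j\in A}\pm\xi_j$ satisfies $|q|\asymp q_{\max A}$, $|q|<Q$ and $|\lambda(\xi)|\asymp\delta_{\min A}$. Consider the Riesz products
\[\Pi_\eps(s)=\prod_{j\in J}\Big(1+\eps_j\cos\big(2\pi\lambda(\xi_j)s+\arg c_{\xi_j}\big)\Big).\]
By (B2), each $\Pi_\eps w^+$ is a probability density, and $\int D\Pi_\eps w^+$ does not depend on $\eps$. The random vector $Z_\eps=\int Z\Pi_\eps w^+$ lies in $K$ and has mean $\int Zw^+$. Applying (B2) to differences of frequencies, we find that
\[\theta\cdot(Z_\eps-\E Z_\eps)=P+O(\Delta+1/H),\qquad P=\sum_{\emptyset\ne A\subseteq J}a_A\prod_{j\in A}\eps_j,\]
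where $a_{\{j\}}=|c_{\xi_j}|$ and $|a_A|\le\max|c_{\sum_{j\in A}\pm\xi_j}|$. By \eqref{coef},
\[|a_A|\ll\sum_{j\in A}\frac{b_jq_j\delta_j}{q_{\max A}\delta_{\min A}}\le\Lambda^{-(\max A-\min A)}\sum_{j\in A}b_j.\]

Write $P=P_1+P_2$, where $P_1$ is the part with $|A|=1$. Split each coefficient of $P_2$ into parts indexed by $j\in A$, according to the last bound, and group these parts by the pattern $A-j$. There are at most $(l+1)2^l$ patterns of diameter $l\ge1$. For a fixed pattern, the products $\prod_{i\in A}\eps_i$ are independent fair signs as $j$ varies. So (C2) and (C1) give
\[-P_2\cx C\sum_{l\ge1}(l+1)(2/\Lambda)^l\,S_J\cx P_1/2,\]
if $\Lambda$ is large enough. For convex $\Phi$ it follows that
\[\E\Phi(P_1/2)\le\tfrac12\E\Phi(P)+\tfrac12\E\Phi(-P_2)\le\tfrac12\E\Phi(P)+\tfrac12\E\Phi(P_1/2).\]
Hence $cS_J\cx P_1/2\cx P$. Now apply (T4) and (T1).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec.main}

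We show that, for each fixed $x$, condition (c) is equivalent to $\|G*\vp\|_*<\infty$. By Lemma \ref{lacz} this proves the theorem. In this section constants may also depend on the radius or the vector field being assumed, but never on $n$.

By \eqref{heights}, \eqref{dirs}, Lemma \ref{stable} and (T2), condition (c) holds if and only if the radius of the sequence of pairs $(S,\theta)$ attached to the blocks is bounded in $n$. Multiplying every $S$ by a positive constant does not affect this property.

Below, the symbols $H,\theta,R^\pm,S,X$ refer to the $\nu$th block. We put $\Delta_\nu=\nu^2/H+\nu^{-2}$, so that $\sum\Delta_\nu\ll1$. Let $\omega$ be the probability measure on $\theta^\perp$ obtained by dilating a fixed smooth, even, compactly supported density by the factor $\nu^2R^+$. (If $d=1$ it is a point mass.)

Suppose that $\sigma$ is the convolution of $\omega$ with any selection from $\vp$ and the kernels $\vp^-,\omega,w^+$ of the earlier blocks. The total first moment of this selection is $O(\nu^2R^-)$, by Lemma \ref{lattice}(a). So Lemma \ref{flux} gives
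\begin{equation}\label{smooth}
|X*\sigma-X|\ll\nu^2/H\le\Delta_\nu.
\end{equation}

\begin{proof}[Proof that (c) is necessary]
Let $f_0$ be a bounded field with $\dv f_0=G*\vp$. Define successively
\[\bar f=f_{\nu-1}*\vp^-*\omega,\qquad f_\nu=\bar f*w^+,\]
and let $K_\nu$ be the closed convex hull of the essential range of $f_\nu$. Then $\bar f$ takes values in $K_{\nu-1}$, and $\dv\bar f=G*\vp^-*\sigma$ with $\sigma$ as above. The derivatives of $\bar f$ along $\theta^\perp$ are $O(1/(\nu^2R^+))$, and $\|N\|_1\ll R^+$. Therefore
\[\theta\cdot\bar f-\theta\cdot f_\nu=\partial_\theta(\theta\cdot\bar f)*N=X*\sigma+O(\nu^{-2})=X+O(\Delta_\nu).\]
Apply Proposition \ref{lower} with $Z(s)=\bar f(y+s\theta)$ and $D(s)=\theta\cdot f_\nu(y+s\theta)$. It shows that every value $f_\nu(y)$ lies in the compact convex set $T(cS,\theta)(K_{\nu-1}+C\Delta_\nu B)$. So this set contains $K_\nu$, and Lemma \ref{stable} bounds the radius.
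\end{proof}

\begin{proof}[Proof that (c) is sufficient]
Let $C$ be the constant in Proposition \ref{upper}. For some $r$ independent of $n$, the sets $K_0=rB$ and $K_\nu=T(CS,\theta)K_{\nu-1}$ are non-empty. Let $\Phi_\nu(v)=\max_{z\in K_\nu}z\cdot v$, so that $|\Phi_\nu(v)|\le r|v|$. Take $u\in C_c^\infty$ with $\int|\nabla u|\le1$, and define
\[F_0=\nabla u,\qquad\bar F=F_{\nu-1}*\omega,\qquad F_\nu=\bar F*w^+.\]
All of these fields are gradients. Hence, for a unit vector $v\perp\theta$, the function $\partial_\theta(v\cdot\bar F)=\partial_v(\theta\cdot\bar F)$ has $L^1$ norm $O(1/(\nu^2R^+))$. If $\E$ denotes integration in $s$ against $w^+$, it follows that
\begin{equation}\label{transv}
\int\E\,|\bar F^\perp(y+s\theta)-F_\nu^\perp(y)|\,dy\ll\nu^{-2}.
\end{equation}

Fix $y$ and $z\in K_\nu$, and take $U$ from Proposition \ref{upper}. By (T1) there is a function $Z(s)\in K_{\nu-1}$ with $\E Z=z$ and $\theta\cdot(Z-z)=U$. With $\bar F$ evaluated at $y+s\theta$, we have
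\begin{align*}
\E\,\Phi_{\nu-1}(\bar F)&\ge\E\,Z\cdot\bar F\\
&=z\cdot F_\nu(y)+\E\,U\,\theta\cdot\bar F+\E\,(Z-z)\cdot\big(\bar F^\perp-F_\nu^\perp(y)\big).
\end{align*}
Bound the last term using $|Z-z|\le2r$, and replace $U$ by $X$ at a cost of $O(\E|\bar F|/H)$. Then maximize over $z$ and integrate over $y$. By Jensen's inequality, \eqref{transv} and \eqref{smooth},
\[\int\Phi_{\nu-1}(F_{\nu-1})\ge\int\Phi_{\nu-1}(\bar F)\ge\int\Phi_\nu(F_\nu)+\int X\,\partial_\theta u-O(\Delta_\nu).\]
Summing over the blocks gives $\sum_\nu\int X\partial_\theta u\le2r+O(1)$. As $u$ was arbitrary, $\|\sum_\nu\partial_\theta X\|_*\ll1$.

For each block,
\[G*\vp_{R^-}-G*\vp_{R^+}=\partial_\theta X+\big(G*\vp^-*w^+-G*\vp_{R^+}\big).\]
By \eqref{two}, Lemma \ref{flux} and \eqref{sand}, the bracket has norm
\[O(1/H+R_\ell/q_{\ell+1})=O(1/H+1/|h_{\ell+1}|).\]
These bounds have a bounded sum, by \eqref{heights}. Telescoping, and using \eqref{two} once more for the scales below $R_{j_0}$, we obtain $\|G*\vp-G*\vp_{R_n}\|_*\ll1$. Since $G*\vp_{R_n}\to0$ uniformly, the dual formula for the norm gives $\|G*\vp\|_*<\infty$.
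\end{proof}

\section{Proof of Theorem \ref{series}}

\begin{proof}[Proof of (a)]
The first assertion follows from Lemma \ref{stable}. Suppose next that the pair is good. Unwinding \eqref{rec} from a point of $K_n$ produces a martingale in $K_0$ whose increments have lengths at least $b_n,\dots,b_1$. By orthogonality, $\sum b_j^2$ is at most the square of the radius of $K_0$.

Now let $d=2$ and $b=b_j>0$. Choose orthonormal coordinates in which $\theta_j$ points upwards and the origin is a highest point of $K_{j-1}$. Then $K_j$ lies at height at most $-b$. Let $l$ be the length of the chord of $K_{j-1}$ at height $-b$. In passing from $K_{j-1}$ to $K_j$, the area drops by at least $lb/2$.

By convexity $K_j$ lies in the cone over this chord with apex at the origin. After a reflection, the horizontal coordinate is at most $l$ on the chord. So for $0\le\tau\le b/(2l)$ the support function of $K_j$ at $(\tau,1)$ is at most $-b/2$, whereas that of $K_{j-1}$ is non-negative. By Cauchy's formula the perimeter drops by $\gg b\min(1,b/l)$. Thus area plus perimeter drops by $\gg\min(b,b^{3/2})$. The $b_j$ are bounded, so $\sum b_j^{3/2}<\infty$.
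\end{proof}

\begin{proof}[Proof of (b)]
We first show that any numbers $\beta_i\in(0,1]$ and unit vectors $\vartheta_i\in\R^2$ can be realized. By this we mean that there are $\alpha$, $t$ and a subsequence with $b_{j(i)}=\beta_i+O(2^{-i})$ and $\theta_{j(i)}=\vartheta_i+O(2^{-i})$, the other $b_j$ being summable.

We construct primitive vectors $(Q_i,P_i)\in\Z\times\Z^2$, starting from $(1,0)$. The map $(q,p)\mapsto Q_ip-qP_i$ sends $\Z^3$ onto a planar lattice and has kernel $\Z(Q_i,P_i)$. Choose a primitive vector $g_i$ of this lattice with $|g_i|\ge2^i$ and with direction within $2^{-i}$ of $\vartheta_i$. Let $(Q_{i+1},P_{i+1})$ be a preimage of $g_i$. Take $Q_{i+1}$ so large that $D_i=|g_i|/Q_{i+1}$ satisfies
\[D_i\le\min\{1/(2|g_i|),\ 1/(100Q_i),\ 2^{-i-4}D_{i-1}\},\qquad D_0=1.\]
Put $\alpha=\lim P_i/Q_i$. Then $Q_i\alpha-P_i=g_i/Q_{i+1}+O(D_{i+1})$.

Let $0<q<Q_{i+1}$. The vector $q\alpha-p$ is within $2D_{i+1}$ of $qP_{i+1}/Q_{i+1}-p$. If $(q,p)$ lies in the plane of the $i$th and $(i+1)$st vectors, then the latter is a non-zero integer multiple of $g_i/Q_{i+1}$, and the multiplier is $\pm1$ only for $q=Q_i$ and $q=Q_{i+1}-Q_i$. Otherwise its length is at least $1/|g_i|\ge2D_i$, by the exterior product argument of Lemma \ref{lattice}(c). So every $Q_i$ is a best approximation. The only other possible best approximations are the numbers $Q_{i+1}-Q_i$, and for these $b_j\ll1/|g_i|\le2^{-i}$.

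Set $t_1=1$, let $t_{i+1}$ be a point of $Q_{i+1}^{-1}\Z$ nearest to $t_i+\beta_iD_i$, and let $t=\lim t_i$. Then $t-t_i=D_i(\beta_i+O(2^{-i}))$ and $\|Q_it\|=Q_i|t-t_i|$. This gives the required realization. By Lemma \ref{stable}, it remains to study \eqref{rec} for the data $\beta_i=i^{-\gamma}$ and $\vartheta_i$.

If $\vartheta_i$ is constant, then the width in that direction drops by at least $2\beta_i$ at each step, so the pair is not good.

For the good pair, let $\vartheta_i$ have argument $\pi\sqrt2\,i$. The lines $\R\vartheta_i$ and $\R\vartheta_{i'}$ then meet at an angle $\gg1/|i-i'|$. Start from $z_n=0$. For $i=n,\dots,1$ we choose $v_i$ with $\vartheta_i\cdot v_i=\beta_i$, and put $z_{i-1}=z_i\pm v_i$. It suffices to keep $z_0$ bounded, uniformly in $n$ and in the signs, because then $0\in K_n$ for a large ball $K_0$.

Let $\phi_i$ be the sine of the angle between the lines $\R z_i$ and $\R\vartheta_i$, with $\phi_i=0$ if $z_i=0$. If $\phi_i\ge\sqrt{\beta_i}$ take $v_i\perp z_i$, and otherwise take $v_i=\beta_i\vartheta_i$. Then $|v_i|\le\min(\sqrt{\beta_i},\beta_i/\phi_i)$. When $|z_i|\ge1$, the norm increases by at most $\min(\beta_i,\beta_i^2/\phi_i^2)$.

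Choose $\gamma'$ with $1-\gamma<\gamma'<\gamma/2$. Cut the indices into consecutive intervals, the one beginning at $i$ having length $m=\lceil i^{\gamma'}\rceil$, and write $\beta=i^{-\gamma}$. Finitely many intervals contribute $O(1)$ in total, so assume that $i$ is large. During such an interval $z$ moves by at most $m\sqrt\beta\le1$. If it enters with $|z|\le2$, it leaves with $|z|\le3$.

Otherwise $|z|\ge1$ throughout the interval. As long as its direction has turned by less than $c/m$, the $l$th smallest of the values $\phi$ encountered is $\gg l/m$ for $l\ge2$. The distance travelled is then $O(\sqrt\beta+\beta m\log m)=o(1/m)$. Hence the direction never turns by $c/m$, and the norm increases by $O(\beta+\beta^2m^2)=O(\beta)$. The sum of these increases over all intervals is $O(\sum i^{-\gamma-\gamma'})$, which is finite.
\end{proof}

\begin{proof}[Proof of (c)]
Let $\rho(t)=\sup_n\rad_n$, as a function of $t\in\R$. It is Borel measurable, even, $1$-periodic and subadditive. If it is finite on a set of positive measure, then by Steinhaus's theorem it is bounded near $0$, and hence bounded everywhere. In that case, since $\int_0^1\|q_jt\|\,dt=1/4$, the convexity of $\rad_n$ shows that the radii for the sequence $1/(4q_j\delta_j)$ are bounded. Conversely, if these radii are bounded then every $t$ is good, by monotonicity.
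\end{proof}

\section{Proof of Theorem \ref{prism}}

In this section $s=k-d$. The reduction in part (a) follows the idea of \cite{DO,HKK}.

\begin{proof}[Proof of (a)]
Since $\mathcal N\cap V=\{0\}$, the space $V$ embeds in $\R^k/\mathcal N$ as the hyperplane $n\cdot\alpha+n_0=0$. Thus $n$ is a linear coordinate on $V$, and we choose $\pr$ to be the map $m\mapsto n$. Density of $\Gamma$ gives $\alpha\notin\Q^d$.

The image of $W$ in $\R^k/(V+\mathcal N)$ is an interval $[-x,t-x)$. Each fiber of $W$ over this interval is a fundamental domain for $\Z v_1+\dots+\Z v_{s-1}$ in an affine hyperplane. Let $D$ be the index of $\Z m_1+\dots+\Z m_{s-1}$ in $\Z^k\cap\mathcal N$. Every coset of $\Z^k\cap\mathcal N$ lying over the interval then contains exactly $D$ points $m$ with $m^*\in W$. So $Y_W$ consists of $D$ copies of $Y(\alpha,t,x)$, and Lemma \ref{lacz} applies.
\end{proof}

\begin{proof}[Proof of (b)]
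Suppose first that, for some choice of $v_1,\dots,v_{s-1}$, the numbers $1,\alpha_1,\dots,\alpha_d$ span a rational vector space of dimension at least three. The volume of the prism is proportional to $t$, so it suffices to find uncountably many $t$ for which $\mathcal B(t)=\sum_jb_j$ is finite.

Fix a large $j$, put $h=h_j$, and take $\kappa$ from Lemma \ref{lattice}(c). Then $\kappa\ne0$, since otherwise $\alpha$ would lie on a rational line. Write $h^{(i)}$ for the coordinates of $h$. The integer vectors $h^{(i)}e_l-h^{(l)}e_i$ span $h^\perp$, so one of them, say $n$, has $\tau=n\cdot\kappa\ne0$. The formula for $h_j$ shows that $q_j$ divides $n\cdot p_j$. Hence $\tau\equiv n\cdot\alpha\pmod1$, and
\[\|q_i\tau\|\le\min(q_i|\tau|,\ |h|\delta_i),\qquad|\tau|\le|h|\delta_j/q_j\ll\delta_{j-1}\delta_j.\]
Using the first entry of the minimum for $i<j$ and the second for $i\ge j$, we get
\[\mathcal B(\tau)\ll|\tau|/\delta_{j-1}+|h|/q_j\ll\delta_{j-1}.\]
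We can therefore choose $\tau_l\ne0$ with $\mathcal B(\tau_l)\le2^{-l}$, $|\tau_1|<1/3$ and $|\tau_{l+1}|<|\tau_l|/3$. The numbers $t=1+\sum_{l\in A}\tau_l$, for $A\subseteq\mathbb N$, are distinct. They satisfy $\mathcal B(t)\le1$ by subadditivity.

Now suppose that there is no such choice. After permuting coordinates we may identify $\R^k/V$ with $\R^s$ so that $\Gamma=\Z^s+\Z a_1+\dots+\Z a_d$. Let $A=\Q\Gamma/\Q^s$, which has dimension at least two. For $0\ne m\in\Q^s$ the hyperplane $m^\perp$ is spanned by vectors of $\Gamma$. By our assumption and the density of $\Gamma$, the map $A\to\R/\Q$ given by $a\mapsto m\cdot a$ has rank exactly one.

In a linear space of maps of rank at most one, the non-zero maps share a kernel or share an image. A common kernel is impossible here, as it would be non-zero. So $\Q\Gamma\subseteq\Q^s+\beta\Q^s$ for some irrational $\beta$, and density forces equality. Hence $s=\dim A\ge2$. The kernel of $\beta x_1-x_2$ is spanned by vectors of $\Gamma$, and this form maps $\Q\Gamma$ onto $\Q+\Q\beta+\Q\beta^2$. So $\beta$ is quadratic.

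In this remaining case we use the averaging method of \cite{HKW}. For $m\in\Z^s$ let $\delta(m)=\|(m\cdot a_1,\dots,m\cdot a_d)\|$. If $m\ne0$ then some $m\cdot a_i$ is irrational, and Liouville's inequality gives $\delta(m)\gg1/|m|$. So the points $m$ with $\delta(m)\le1/R$ are $cR$-separated.

Let $W$ be any parallelotope with edges parallel to independent vectors $v_1,\dots,v_s$. Let $G$ give to $n\in\Z^d$ the mass $\#\{m\in\Z^s:m+\sum n_ia_i\in W\}-|W|$. In coordinates along the $v_i$, write $1_W=\prod f_i$, where the $f_i$ are indicators of intervals. As in \eqref{major}, we have $|f_i-f_i^Q|\le P_i$, where $P_i\ge0$ has integral $O(1/Q)$ and spectrum in $[-Q,Q]$. Therefore
\[\Big|1_W-\prod f_i^Q\Big|\le\prod(f_i^Q+P_i)-\prod f_i^Q.\]
The right side has integral $O(1/Q)$. Both it and $\prod f_i^Q$ have Fourier transforms that are $O(\prod(1+|m\cdot v_i|)^{-1})$ and supported in $|m|\ll Q$. Taking $Q=R^2$ and applying Poisson summation, we find for large $R$ that
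\[\|G*\vp_R\|_\infty\ll R^{-2}+\sum_{\substack{0<|m|\le R^3\\ \delta(m)\le1/R}}\ \prod_{i=1}^s\frac1{1+|m\cdot v_i|}.\]
Choose the $v_i$ independently and uniformly from the unit ball. Each product has expectation $O((\log(2|m|)/|m|)^s)$. By separation, the sum has expectation $O(R^{-s}(\log R)^{s+1})$. Since $s\ge2$, for almost every choice we have
\[\sum_l2^l\|G*\vp_{2^l}\|_\infty<\infty,\]
whatever the position and edge lengths of $W$. Then $\|G*\vp\|_*<\infty$ by \eqref{two}, and the proof of Lemma \ref{lacz} shows that $Y_W$ is BD to a lattice. So in this case every volume occurs.
\end{proof}

\end{document}
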